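# A short proof that minimisers of exponential distortion are diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Yao proved that every homotopy class of orientation-preserving homeomorphisms between analytically finite hyperbolic surfaces contains a unique minimiser of $\int e^{pK}d\sigma$, and that it is a diffeomorphism. We give a short proof, punctures included. We construct smooth stationary maps from one uniformly elliptic scalar equation. The length–area method shows that they are unique minimisers, and invariance of domain shows that every class contains one.

## 1. Introduction

Let $R$ and $S$ be analytically finite hyperbolic Riemann surfaces, and let $d\sigma$ be the hyperbolic area on $R$. A homeomorphism $g:R\to S$ has *finite distortion* if $g\in W^{1,1}_{loc}$, its Jacobian $J_g$ is nonnegative, and $Dg=0$ almost everywhere on $\{J_g=0\}$. Such a map preserves orientation. Its distortion is
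$$K_g=\frac{|g_z|^2+|g_{\bar z}|^2}{|g_z|^2-|g_{\bar z}|^2}\quad\text{where }J_g>0,\qquad K_g=1\quad\text{elsewhere.}$$

**Theorem.** *Let $\Psi\in C^\infty[1,\infty)$ satisfy*
$$\Psi'>0,\qquad t\Psi''(t)\ge\delta\,\Psi'(t)\quad\text{for some }\delta>0. \tag{1}$$
*Let $f_0:R\to S$ be an orientation-preserving homeomorphism. Among the homeomorphisms of finite distortion homotopic to $f_0$, the energy*
$$\mathcal E(g)=\int_R\Psi(K_g)\,d\sigma$$
*has exactly one minimiser. It is a quasiconformal $C^\infty$ diffeomorphism.*

For $0<p<\infty$, the function $\Psi(t)=e^{pt}$ satisfies (1) with $\delta=p$. This gives the main theorem of Martin and Yao [1, Theorem 16].

### Previous work

The problem goes back to Ahlfors [6], who considered $\Psi(t)=t^p$. The only earlier proof of the exponential theorem that I know is that of [1]. It starts from a weak minimiser, supplied by the compactness theory of maps of exponentially integrable distortion, and has four further stages.

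1. Polynomial truncations of the energy are minimised in an enlarged space of maps. A Radon–Riesz theorem then yields a holomorphic differential in the limit.
2. A second approximation, by nonlinear Beltrami equations, gives smooth local solutions with the same differential. This uses the nonlinear Riemann mapping theorem.
3. Two uniqueness theorems for degenerate Beltrami equations identify these solutions with the minimiser, away from the zeros of the differential and at them.
4. Uniqueness of the minimiser is taken from [2].

The later papers [3, 4] treat $\Psi(t)=t^p$ and build on that proof. Guerra and Tione [5] prove $C^1$ regularity for the inverse problem when $\Psi$ has linear growth.

### What is new

The proof below never constructs a weak minimiser, so there is none to regularise. It uses no approximating energies, no degenerate equations and no theory of exponentially integrable distortion. The elliptic estimates it quotes are linear and classical. The new step is to solve the Euler–Lagrange equation globally on $R$, leaving the target free, by means of the scalar equation (5).

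The same proof covers $t^p$ for $p>1$, which is the new case in the main theorem of [4]. It also shows that the minimiser is quasiconformal when there are punctures, a point left open in [4]. We do not treat the local regularity theorem of [1] or its limits $p\to0,\infty$; the theorem above needs neither.

Several ideas are borrowed.

- Equation (2) and the ellipticity bound behind Lemma 1 appear in [1, §2.3]. There they give local regularity under an extra integrability hypothesis.
- The ansatz $q=\phi+Hu$ is the decomposition of Codazzi tensors due to Oliker and Simon; see [7].
- Differentiating an equation in two variables to estimate its solutions in $C^{2,\alpha}$ is Nirenberg's method [8].
- Section 4 is the length–area argument of Teichmüller and Reich–Strebel [9], applied to such energies in [2].
- Deducing existence from uniqueness and invariance of domain is the method of Teichmüller and Bers [10]. See also Wolf [11] and Tam–Wan [12].

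No result of [1–5] is used.

## 2. Notation and classical facts

Write $R=\mathbb D/\Gamma$ and $\mathbb D_r=\{|z|<r\}$. Let $\sigma=(1-|z|^2)^{-2}$ be the density of $d\sigma$. We identify objects on $R$ with their lifts to $\mathbb D$.

Let $Q$ be the space of integrable holomorphic quadratic differentials on $R$. They have at most simple poles at the punctures. Thus $Q$ is finite-dimensional, and $\|\phi\|=\sup|\phi|/\sigma$ is a norm on it. Let $\mathcal M$ be the set of Beltrami coefficients on $R$ with $\|\mu\|_\infty<1$.

We use the following textbook facts.

**(A) Teichmüller space** [13, 14]. Each $\mu\in\mathcal M$ is the coefficient $f_{\bar z}/f_z$ of a quasiconformal map $f$ of $R$ onto an analytically finite surface. If $\mu$ is smooth, then $f$ is a smooth diffeomorphism. Identify two coefficients when their maps are homotopic after a conformal identification of the targets. The quotient $T(R)$ is a connected manifold of dimension $\dim_{\mathbb R}Q$, and the projection $\mu\mapsto[\mu]$ is continuous and open. Every orientation-preserving homeomorphism $R\to S$ is homotopic to a quasiconformal one.

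**(B) Schauder theory** [15, Chapter 6]. Consider a linear uniformly elliptic operator with $C^\alpha$ coefficients on a closed disc. It satisfies interior $C^{2,\alpha}$ estimates. If its zeroth-order coefficient is nonpositive, the Dirichlet problem with $C^\alpha$ right side and zero boundary values has a $C^{2,\alpha}$ solution. By the usual difference-quotient argument, $C^{2,\alpha}$ solutions of smooth elliptic equations are smooth.

**(C) The Morrey–Nirenberg estimate** [15, Theorem 12.4]. For each $k<1$ there are $\alpha\in(0,1)$ and $C$ with the following property. If a real $v\in C^2(\mathbb D_{3/4})$ solves the linear equation $v_{z\bar z}-\operatorname{Re}(\nu v_{zz})=\beta$ with $|\nu|\le k$, then
$$\|v\|_{C^{1,\alpha}(\mathbb D_{1/2})}\le C(\sup|v|+\sup|\beta|).$$

**(D) Trajectories minimise length** [16, §16]. Let $\Phi\not\equiv0$ be a holomorphic quadratic differential on the disc. Every arc of a vertical trajectory is a shortest curve between its endpoints for the metric $|\Phi|^{1/2}$.

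**(E) Sobolev homeomorphisms** [17, Chapter 3]. A planar $W^{1,1}_{loc}$ homeomorphism $G$ is absolutely continuous on almost every vertical segment of a rectangle compactly contained in its domain. It satisfies $\int(\eta\circ G)\,|J_G|\le\int\eta$ for Borel $\eta\ge0$.

## 3. Constructing stationary maps

For $\mu\in\mathbb D$ put
$$K(\mu)=\frac{1+|\mu|^2}{1-|\mu|^2},\qquad \Theta(\mu)=\Psi'(K(\mu))\,\frac{2\bar\mu}{1-|\mu|^2}.$$
Call a smooth $\mu\in\mathcal M$ *stationary* if the quadratic differential $q=\sigma\Theta(\mu)$ satisfies
$$q_{\bar z}=\sigma\,\partial_z\big(\Psi(K(\mu))\big). \tag{2}$$
This is the inner Euler–Lagrange equation of $\mathcal E$, although we do not need that fact.

**Lemma 1.** *The map $\Theta:\mathbb D\to\mathbb C$ is a diffeomorphism. The smooth radial function*
$$A=\Psi\circ K\circ\Theta^{-1}-\Psi(1)$$
*satisfies $A(0)=0$ and $|\nabla A|\le k:=(1+2\delta)^{-1/2}<1$.*

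*Proof.* We have $\Theta(\mu)=\bar\mu\,\theta(|\mu|^2)$, where $\theta$ is smooth, positive, increasing and unbounded on $[0,1)$. This proves the first claim.

For $\mu\ne0$ put $s=\sqrt{K^2-1}$. Then $|\Theta|=\Psi'(K)s$, and (1) gives
$$\frac{d|\Theta|}{d\Psi(K)}=\frac{\Psi''(K)}{\Psi'(K)}\,s+\frac Ks\ \ge\ \frac{\delta s}{K}+\frac Ks\ \ge\ \sqrt{1+2\delta}.$$
For the last inequality, square and use $K>s$. ∎

### Reduction to a scalar equation

For real functions $u$ on $\mathbb D$ define
$$Hu=\sigma\,(u_z/\sigma)_z=u_{zz}-(\log\sigma)_z\,u_z,\qquad Lu=u_{z\bar z}/\sigma-2u .$$
Since $(\log\sigma)_{z\bar z}=2\sigma$, we have
$$(Hu)_{\bar z}=\sigma\,(Lu)_z. \tag{3}$$
For $\gamma\in\operatorname{Aut}\mathbb D$ write $\gamma^*q=(q\circ\gamma)\gamma'^2$. From $(\sigma\circ\gamma)|\gamma'|^2=\sigma$ we get
$$H(u\circ\gamma)=\gamma^*(Hu),\qquad L(u\circ\gamma)=(Lu)\circ\gamma. \tag{4}$$

Equation (2) says that $q_{\bar z}=\sigma\,\partial_z\big(A(q/\sigma)\big)$. By (3), it holds for $q=\phi+Hu$, with $\phi\in Q$, as soon as
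$$F(u,\phi):=Lu-A\Big(\frac{\phi+Hu}{\sigma}\Big)=0. \tag{5}$$
The linearisations of (5) have the form
$$P_\nu v=Lv-\operatorname{Re}(\nu Hv)/\sigma,\qquad|\nu|\le k<1 .$$
So (5) is elliptic, uniformly with respect to the hyperbolic metric.

**Lemma 2.** *Let $|\nu|\le k$ on $\mathbb D$. Every bounded real $v\in C^2(\mathbb D)$ satisfies*
$$2\sup|v|\le\sup|P_\nu v|.$$
*The same holds on $\overline{\mathbb D}_r$, $r<1$, if $v$ vanishes on the boundary.*

*Proof.* The function $c=(1+|z|^2)/(1-|z|^2)$ has $c_z=2\bar z\sigma$ and $c_{z\bar z}=2\sigma c$. Hence $Hc=Lc=0$.

For $\varepsilon>0$, the function $V=v-\varepsilon c$ attains its maximum in $\mathbb D$. At that point $V_z=0$ and $|V_{zz}|\le-V_{z\bar z}$, so $P_\nu v=P_\nu V\le-2V$ there. Thus $2\max V\le\sup|P_\nu v|$. Let $\varepsilon\to0$, and repeat with $-v$. On $\mathbb D_r$, argue in the same way at a positive maximum of $\pm v$. ∎

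Fix $\alpha$ as in (C). For $m\in\{0,\alpha,2,2+\alpha\}$, let $X^m$ be the Banach space of real $\Gamma$-invariant functions with finite norm
$$\|u\|_m=\sup_{\gamma\in\operatorname{Aut}\mathbb D}\|u\circ\gamma\|_{C^m(\mathbb D_{1/2})}.$$
Replacing $1/2$ by $3/4$ gives an equivalent norm. By Cauchy's estimates, $\|\gamma^*\phi\|_{C^1(\mathbb D_{3/4})}\le C\|\phi\|$ for all $\gamma$.

Since $A$ is radial, (4) gives
$$F(u\circ\gamma,\gamma^*\phi)=F(u,\phi)\circ\gamma. \tag{6}$$
Estimates near the origin therefore hold uniformly on $R$, cusps included. Composition with $A$ is a smooth operation on $C^\alpha(\mathbb D_{1/2})$, with derivatives bounded on bounded sets. Hence $F:X^{2+\alpha}\times Q\to X^\alpha$ is $C^1$.

**Proposition 3.** *For each $\phi\in Q$, equation (5) has a unique solution $u_\phi\in X^{2+\alpha}$. It is smooth, and $\phi\mapsto u_\phi\in X^{2+\alpha}$ is continuous.*

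*Proof.* Solutions are smooth by (B).

*Uniqueness.* By Lemma 1, for any $\xi,\xi'\in\mathbb C$ we can write
$$A(\xi)-A(\xi')=\operatorname{Re}\big(\nu(\xi-\xi')\big)\quad\text{with }|\nu|\le k.$$
So the difference of two solutions satisfies an equation $P_\nu v=0$, and it vanishes by Lemma 2. Taking $\xi'=0$ shows that a solution satisfies an equation $P_\nu u=\operatorname{Re}(\nu\phi)/\sigma$. Hence $2\|u\|_0\le\|\phi\|$.

*A priori bound.* Let $v$ be a first real partial derivative of a solution $u$. Differentiating $\sigma F(u,\phi)=0$ gives
$$v_{z\bar z}-\operatorname{Re}(\nu v_{zz})=\beta,\qquad \nu=2A_\xi\big((\phi+Hu)/\sigma\big),\quad|\nu|\le k.$$
Here $\beta$ contains no third derivatives of $u$. Since $|A(\xi)|\le|\xi|$ and $|\nabla A|\le1$, we have $|\beta|\le C(\|u\|_2+\|\phi\|)$ on $\mathbb D_{3/4}$. By (6) the same holds for every $u\circ\gamma$. So (C) gives
$$\|u\|_{2+\alpha}\le C(\|u\|_2+\|\phi\|).$$
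The interpolation inequality $\|u\|_2\le\varepsilon\|u\|_{2+\alpha}+C_\varepsilon\|u\|_0$ now yields
$$\|u\|_{2+\alpha}\le C\|\phi\|. \tag{7}$$

*The linearisation is invertible.* The derivative of $F$ in $u$ is $P_\nu$, with $\nu$ as just displayed. It is injective on $X^{2+\alpha}$ by Lemma 2.

Given $\rho\in X^\alpha$, solve $P_\nu v_r=\rho$ in $\mathbb D_r$ with zero boundary values. Lemma 2 gives $2|v_r|\le\|\rho\|_0$. By the interior estimates, a subsequence converges as $r\to1$ to a bounded solution $v$ on $\mathbb D$. This solution is unique by Lemma 2, and $P_\nu$ commutes with $\Gamma$, so $v$ is $\Gamma$-invariant.

By (6), each $v\circ\gamma$ solves the linearised equation at $(u\circ\gamma,\gamma^*\phi)$ with right side $\rho\circ\gamma$. Its coefficients and right side are bounded in $C^\alpha(\mathbb D_{3/4})$ independently of $\gamma$. The interior estimate gives $v\in X^{2+\alpha}$. Thus $P_\nu:X^{2+\alpha}\to X^\alpha$ is an isomorphism.

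*Conclusion.* The set of $\phi$ for which (5) is solvable contains $0$, with $u=0$. It is closed by (7) and Arzelà–Ascoli, and open by the implicit function theorem. So it is all of $Q$. The implicit function theorem and uniqueness also give continuity. ∎

Put
$$q_\phi=\phi+Hu_\phi,\qquad \mu_\phi=\Theta^{-1}(q_\phi/\sigma).$$
By (4), $q_\phi$ is a quadratic differential on $R$, so $\mu_\phi$ is a Beltrami coefficient on $R$. Also $\sup|Hu|/\sigma\le C\|u\|_2$. Hence $q_\phi/\sigma$ is bounded and depends continuously on $\phi$ in the supremum norm. We conclude that *each $\mu_\phi$ lies in $\mathcal M$ and is stationary, and $\phi\mapsto\mu_\phi$ is continuous.*

## 4. Stationary maps are unique minimisers

Let $\Phi\not\equiv0$ be an integrable holomorphic quadratic differential on $S$. Its zero set $Z$ is finite. Off $Z$ there are *natural coordinates* $w=x+iy$, in which $\Phi=dw^2$. They are unique up to $w\mapsto\pm w+\text{const}$. For a self-map $G$ of $S$, we compute $|G_x|$, $|G_y|$ and $J_G$ using natural coordinates in both source and target.

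**Lemma 4.** *If $G:S\to S$ is a $W^{1,1}_{loc}$ homeomorphism homotopic to the identity, then*
$$\int_S|G_y|\,|\Phi|\ge\int_S|\Phi|.$$

*Proof.* Lift $G$ to a map $\tilde G$ of the universal cover that commutes with the deck group. Let $d$ be the distance defined there by $|\Phi|^{1/2}$. We first show that $d(w,\tilde Gw)$ is bounded. This function descends to a continuous function on $S$, so only the punctures need attention.

Let $U$ be a union of small disjoint horocyclic neighbourhoods of the punctures. Since $G$ is proper, there is a smaller such union $U'$ with $G(U')\subset U$. Let $B'\subset B$ be horodiscs lying over $U'$ and $U$, invariant under a parabolic deck transformation $\tau$. The set $\tilde G(B')$ is connected, is $\tau$-invariant and lies over $U$. The only $\tau$-invariant component over $U$ is $B$, so $\tilde G(B')\subset B$.

These horodiscs $B$ have bounded $d$-diameter. Indeed, $|\Phi|^{1/2}\le C|\zeta|^{-1/2}|d\zeta|$ in a disc coordinate $\zeta$ at the puncture. To join two points of $B$, go radially towards the puncture, wind as often as needed round an arbitrarily small circle, and come back radially.

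Thus $d(w,\tilde Gw)\le M$ for some $M$. By (D) and the triangle inequality, $G$ maps every vertical segment of length $\ell$ to a curve of length at least $\ell-2M$.

We now average this inequality. Let $Y$ be the double cover of $S\setminus Z$ formed by the unit vertical vectors, with the area lifted from $|\Phi|$. Only finitely many vertical trajectories end at a zero or a puncture, and all others continue for all time. So the unit-speed vertical flow $T_t$ is defined almost everywhere on $Y$. It preserves area because it is locally a translation.

Cover $S\setminus Z$ by countably many small natural rectangles. The exceptional segments in (E) fill a null set. By Fubini's theorem, almost every orbit spends zero time in any given null set. Hence $G$ is locally absolutely continuous along almost every orbit, with speed $|G_y|$. For almost every $e\in Y$ we therefore have
$$\int_0^\ell|G_y|(T_te)\,dt\ge\ell-2M.$$
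Integrating over $Y$ gives $\ell\int_S|G_y||\Phi|\ge(\ell-2M)\int_S|\Phi|$. Divide by $\ell$ and let $\ell\to\infty$. ∎

**Proposition 5.** *Let $f:R\to S$ be a quasiconformal diffeomorphism with stationary coefficient $\mu$. Let $g$ be a homeomorphism of finite distortion homotopic to $f$. Then*
$$\int_R\Psi'(K_f)\,(K_g-K_f)\,d\sigma\ge0, \tag{8}$$
*with equality only for $g=f$. Consequently $f$ is the unique minimiser of $\mathcal E$ in its class.*

*Proof.* The last claim follows from the first, because $\mathcal E(f)<\infty$ and, by convexity,
$$\Psi(K_g)-\Psi(K_f)\ge\Psi'(K_f)(K_g-K_f).$$

Put $h=f^{-1}$, $G=g\circ h$ and $\lambda=\Psi'(K_f)\sigma$. Since $h$ is a smooth diffeomorphism, $G$ has finite distortion and the chain rule applies. Define the Ahlfors–Hopf differential on $S$ by
$$\Phi=\varphi\,dw^2,\qquad \varphi=4\lambda(h)\,h_w\overline{h_{\bar w}}=\lambda(h)\big(|h_x|^2-|h_y|^2-2i\,h_x\!\cdot h_y\big).$$

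*Step 1: $\Phi$ is integrable and holomorphic.* The formulas for the derivatives of an inverse give
$$\varphi(f)f_z^2=-4\psi,\qquad\text{where }\ \psi=\frac{\lambda\bar\mu}{(1-|\mu|^2)^2}=\frac{q}{2(1-|\mu|^2)} .$$
Hence $\int_S|\Phi|=2\int_R|q|<\infty$.

The operator $\partial_{\bar z}-\mu\partial_z$ annihilates $f$, sends $f_z$ to $\mu_zf_z$, and sends $\bar f$ to $(1-|\mu|^2)\overline{f_z}\neq0$. So $\varphi_{\bar w}=0$ if and only if
$$N:=\psi_{\bar z}-\mu\psi_z-2\mu_z\psi=0 .$$
Now $\bar\mu\bar N=\bar\mu\,\partial_z\bar\psi-\partial_{\bar z}(\bar\mu^2\bar\psi)$. Using the identity $\bar\mu\bar\psi=\mu\psi$ and its $z$-derivative, we obtain
$$N+\bar\mu\bar N=\partial_{\bar z}\big((1-|\mu|^2)\psi\big)-\psi\,\partial_z\mu-\bar\psi\,\partial_z\bar\mu=\tfrac12\big(q_{\bar z}-\lambda\,\partial_zK_f\big).$$
This vanishes by (2). Since $|\mu|<1$, it follows that $N=0$.

*Step 2: the inequality.* Suppose $\Phi\not\equiv0$ and use natural coordinates. Then $h_x\perp h_y$, and the positive numbers
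$$a=\sqrt{\lambda(h)}\,|h_x|,\qquad b=\sqrt{\lambda(h)}\,|h_y|$$
satisfy $a^2=b^2+1$. The area form $\Psi'(K_f)\,d\sigma$ pulls back under $h$ to $ab\,|\Phi|$.

The frame $h_x/a,\ h_y/b$ is orthonormal for $\lambda|dz|^2$, and $Dg$ maps it to $G_x/a,\ G_y/b$. So wherever $J_G>0$,
$$ab\,K_g\circ h=\frac{b^2|G_x|^2+a^2|G_y|^2}{2J_G}=b^2K_G+\frac{|G_y|^2}{2J_G}\ \ge\ b^2K_G+|G_y|-\tfrac12J_G .$$
Where $DG=0$, the inequality between the outer terms reads $ab\ge b^2$, which is true. Taking $G=\mathrm{id}$ in the same computation gives $ab\,K_f\circ h=b^2+\frac12$. Subtract and integrate:
$$\int_R\Psi'(K_f)(K_g-K_f)\,d\sigma\ \ge\ \int_Sb^2(K_G-1)|\Phi|+\int_S(|G_y|-1)|\Phi|+\frac12\int_S(1-J_G)|\Phi| .$$
The three terms on the right are nonnegative, by $K_G\ge1$, Lemma 4 and (E) respectively. This proves (8), and equality forces $K_G=1$ almost everywhere.

If $\Phi\equiv0$, then $f$ is conformal and $K_f=1$, so both conclusions are immediate.

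*Step 3: equality.* If $K_G=1$ almost everywhere, then $G_{\bar w}=0$ almost everywhere, and $G$ is conformal by Weyl's lemma. Its lift $\tilde G$ is a Möbius transformation commuting with a non-elementary Fuchsian group, so it is the identity. Thus $g=f$. ∎

## 5. Proof of the theorem

We show that the continuous map
$$\Pi:Q\to T(R),\qquad \Pi(\phi)=[\mu_\phi],$$
is a homeomorphism.

*The differential $q_\phi$ determines $\phi$.* Put $\langle q,\chi\rangle=\int_Rq\bar\chi\,\sigma^{-2}d\sigma$. For $\chi\in Q$ and $u=u_\phi$, consider the one-form $\omega=\sigma^{-1}u_z\bar\chi\,d\bar z$ on $R$. It is bounded in the hyperbolic metric, and
$$d\omega=\sigma^{-1}(Hu)\bar\chi\,dz\wedge d\bar z.$$
Cut off the cusps along horocycles whose lengths tend to $0$. Stokes' theorem gives $\langle Hu,\chi\rangle=0$. Hence
$$\langle q_\phi,\chi\rangle=\langle\phi,\chi\rangle\qquad\text{for all }\chi\in Q. \tag{9}$$

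*$\Pi$ is injective.* Suppose $\Pi(\phi_1)=\Pi(\phi_2)$. Then $\mu_{\phi_1}$ and $\mu_{\phi_2}$ are the coefficients of homotopic maps onto the same surface. By Proposition 5 each is the unique minimiser, so the maps coincide. Thus $q_{\phi_1}=q_{\phi_2}$, and (9) gives $\phi_1=\phi_2$.

*$\Pi$ is proper.* Suppose $\Pi(\phi)$ lies in a given compact set. Let $f$ have coefficient $\mu_\phi$, and write $K=K_f$. The images of the balls $\{\|\mu\|_\infty<r\}$, $r<1$, form an increasing open cover of $T(R)$. So $f$ is homotopic to a quasiconformal map $g$ with $K_g\le K_0$, where $K_0$ depends only on the compact set. By (8),
$$\int_RK\Psi'(K)\,d\sigma\le K_0\int_R\Psi'(K)\,d\sigma\le\frac12\int_RK\Psi'(K)\,d\sigma+K_0\Psi'(2K_0)\,\sigma(R).$$
The second inequality comes from treating $K\ge2K_0$ and $K<2K_0$ separately. The integrals are finite because $K$ is bounded. Since $|q_\phi|/\sigma\le K\Psi'(K)$, we get
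$$\int_R|q_\phi|\le C_0:=2K_0\Psi'(2K_0)\,\sigma(R).$$
By (9), $\langle\phi,\phi\rangle=\langle q_\phi,\phi\rangle\le C_0\|\phi\|$. All norms on $Q$ are equivalent, so $\phi$ stays in a bounded set.

*$\Pi$ is onto.* The manifolds $Q$ and $T(R)$ have the same dimension, so $\Pi$ is open by invariance of domain. Its image is closed because $\Pi$ is proper. Since $T(R)$ is connected, $\Pi$ is a homeomorphism onto $T(R)$.

Finally, by (A), the homotopy class of $f_0:R\to S$ defines a point of $T(R)$. This point is $\Pi(\phi)$ for some $\phi\in Q$. So the class contains a quasiconformal map $f:R\to S$ with the smooth stationary coefficient $\mu_\phi$. By (A), $f$ is a $C^\infty$ diffeomorphism. By Proposition 5, it is the unique minimiser of $\mathcal E$ among all homeomorphisms of finite distortion in the class. ∎

## References

1. G. Martin and C. Yao, *The exponential Teichmüller theory: Ahlfors–Hopf differentials and diffeomorphisms*, arXiv:2410.22667.
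2. G. Martin and C. Yao, *On the uniqueness of extremal mappings of finite distortion*, arXiv:2207.05935.
3. G. Martin and C. Yao, *Diffeomorphic solutions of Ahlfors–Hopf equations*, arXiv:2510.19375.
4. G. Martin and C. Yao, *$L^p$-extremal Teichmüller mappings between Riemann surfaces are diffeomorphisms*, arXiv:2607.04051.
5. A. Guerra and R. Tione, *Stationary points of conformally invariant polyconvex energies*, arXiv:2606.10586.
6. L. V. Ahlfors, *On quasiconformal mappings*, J. Analyse Math. 3 (1953/54), 1–58.
7. F. Bonsante and A. Seppi, *On Codazzi tensors on a hyperbolic surface and flat Lorentzian geometry*, arXiv:1501.04922.
8. L. Nirenberg, *On nonlinear elliptic partial differential equations and Hölder continuity*, Comm. Pure Appl. Math. 6 (1953), 103–156.
9. E. Reich and K. Strebel, *Extremal quasiconformal mappings with given boundary values*, in Contributions to Analysis, Academic Press, 1974, 375–391.
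10. L. Bers, *Quasiconformal mappings and Teichmüller's theorem*, in Analytic Functions, Princeton University Press, 1960, 89–119.
11. M. Wolf, *The Teichmüller theory of harmonic maps*, J. Differential Geom. 29 (1989), 449–479.
12. L.-F. Tam and T. Y.-H. Wan, *On a fully nonlinear equation in relativistic Teichmüller theory*, arXiv:1905.02911.
13. O. Lehto, *Univalent Functions and Teichmüller Spaces*, Springer, 1987.
14. J. H. Hubbard, *Teichmüller Theory and Applications to Geometry, Topology, and Dynamics*, Vol. 1, Matrix Editions, 2006.
15. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
16. K. Strebel, *Quadratic Differentials*, Springer, 1984.
17. K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.
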